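# The sharp monotonicity threshold for stochastic semiflows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheutzow and Schulze proved that an SDE on $\mathbb R^d$ with continuous coefficients generates a jointly continuous semiflow under a monotonicity condition with parameter $\mu>d+2$. They asked whether $\mu>d-2$ suffices. We show that the exact range is $\mu\ge d-2$. In particular, the ordinary monotonicity condition guarantees a continuous semiflow if and only if $d\le2$. We also lower the parameter in their global growth condition to $\mu>d-3$, and show that for $d\ge4$ smooth, globally monotone coefficients do not imply strong completeness.

## 1. Introduction

### Setting

Consider
$$dX_t=b(X_t)\,dt+\sum_{k\ge1}\sigma_k(X_t)\,dW^k_t,\qquad X_s=x\in\mathbb R^d.\tag{1}$$
The $W^k$ are independent Brownian motions, $b$ is continuous, and $\sigma=(\sigma_k)$ is continuous with values in the Hilbert–Schmidt operators $\ell^2\to\mathbb R^d$. We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, $\|\cdot\|$ for the operator norm, and $B_R$ for the open ball of radius $R$ about $0$.

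This includes the martingale fields $M$ of [SS]. Indeed, the martingales $M^i(\cdot,x)$ span a separable Hilbert space with inner product $[N,N']_1$. By Lévy's theorem, an orthonormal basis of this space consists of independent Brownian motions.

For $p\ge2$, $v\ne0$ and $x\neq y$, put
$$Q_p(S,v)=|S|^2+(p-2)\frac{|S^*v|^2}{|v|^2},$$
$$\Gamma_p(x,y)=2\langle b(x)-b(y),x-y\rangle+Q_p\big(\sigma(x)-\sigma(y),x-y\big).$$
Condition $(M_p)$ means that $\Gamma_p(x,y)\le K|x-y|^2$ for some $K\ge0$ and all $x\ne y$. Condition $(M_p^{\rm loc})$ means that this holds on every ball, with $K$ depending on the ball. The case $p=2$ is the ordinary monotonicity condition.

The conditions $(A_{\mu,K})$ and $(A_{\mu,\rm loc})$ of [SS], where $\mu\ge0$, have $|S|^2+\mu\|S\|^2$ in place of $Q_p(S,v)$. They imply ours with
$$p=\mu+2.$$

Under $(M_2^{\rm loc})$, equation (1) has a unique solution $X^{s,x}$ up to its explosion time. Under $(M_2)$, each such solution is almost surely global [SS, Proposition 2.1 and Lemma 8.4].

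As in [SS], a *local semiflow* is a measurable modification $(\varphi_{s,t}(x),\Theta(s,x))$ of the solutions and their explosion times such that, for every $\omega$:

- **(F1)** $\Theta$ is lower semicontinuous, $\varphi$ is jointly continuous on $\{0\le s\le t<\Theta(s,x)\}$, and $\varphi_{s,s}=\mathrm{id}$.
- **(F2)** For $s\le t\le u$, we have $u<\Theta(s,x)$ if and only if $t<\Theta(s,x)$ and $u<\Theta(t,\varphi_{s,t}(x))$. In that case $\varphi_{s,u}(x)=\varphi_{t,u}(\varphi_{s,t}(x))$.
- **(F3)** If $\Theta(s,x)<\infty$, then $|\varphi_{s,t}(x)|\to\infty$ as $t\uparrow\Theta(s,x)$.

The semiflow is *global* if $\Theta\equiv\infty$. The equation is *strongly complete* if $(t,x)\mapsto X^{0,x}_t$ has a continuous $\mathbb R^d$-valued modification on $[0,\infty)\times\mathbb R^d$.

### Previous results

Scheutzow and Schulze obtain local and global semiflows for $\mu>d+2$, that is, $p>d+4$ [SS, Theorems 2.4 and 2.5]. They obtain strong completeness for $\mu>d-2$, that is, $p>d$ [SS, Theorem 2.2]. They leave open whether the latter hypotheses give a global semiflow. The range $\mu>d+2$ is also the one used by Ling, Scheutzow and Vorkastner [LSV], and I know of no improvement for this class of coefficients.

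The strong completeness criteria of Cox, Hutzenthaler and Jentzen [CHJ] and of Hudde, Hutzenthaler and Mazzonetto [HHM] allow general Lyapunov functions. They concern a fixed initial time and use moments of order greater than $d$.

For smooth coefficients, Li [Li] proved that a non-exploding equation is strongly complete if $\mathbb E\sup_{t\le T}\|D_xX^{0,x}_t\|^r$ is locally bounded in $x$ for some $r>d-1$ and all $T$. Criteria under other ellipticity or growth assumptions are given in [CL, LY]. Li and Scheutzow [LS] constructed a planar equation with bounded smooth coefficients that is not strongly complete.

### New results

**Theorem 1.** *Let $p\ge\max(d,2)$. Under $(M_p^{\rm loc})$, equation (1) admits a local semiflow. Under $(M_p)$, it is global. Whenever the semiflow is global, almost surely*
$$\sup_{0\le s\le t\le T}\|\varphi_{s,t}\|_{W^{1,p}(B_R)}<\infty\qquad\text{for all }R,T.\tag{2}$$

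For $p>d$, (2) gives local Hölder continuity with exponent $1-d/p$, uniformly in both times. In [SS], smaller exponents are obtained for a fixed initial time.

**Theorem 2.** *Assume $(M_p^{\rm loc})$ with $p=\max(d,2)$, and assume that each $X^{0,x}$ is almost surely global. Let $q\ge2$ and $q>d-1$. Suppose there are a continuous nondecreasing $f\ge0$ and $\gamma,t_0>0$ such that*
$$\Gamma_q(x,y)\le f(|x|\vee|y|)\,|x-y|^2,\qquad \sup_{|x|\le R,\ t\le t_0}\mathbb E\,e^{\gamma f(|X^{0,x}_t|)}<\infty$$
*for all $x\ne y$ and all $R$. Then (1) admits a global semiflow.*

If $q\ge d$, the bound on $\Gamma_q$ already implies $(M_p^{\rm loc})$. Thus Theorem 2 answers the question of [SS] affirmatively, and also covers the endpoint $\mu=d-2$.

**Theorem 3.** *Let $2\le p<d$. There are compactly supported $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times2}$, Hölder continuous of every order below $1$ and smooth off a hyperplane, such that*
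$$2\langle b(x)-b(y),x-y\rangle+(p-1)|\sigma(x)-\sigma(y)|^2\le K|x-y|^2\qquad\text{for all }x,y,\tag{3}$$
*but $x\mapsto X_2^{0,x}$ has no continuous modification. The equation admits no local semiflow.*

Condition (3) implies $(A_{p-2,K})$. Theorems 1 and 3 therefore give an exact classification.

**Corollary.** *For $d\ge1$ and $\mu\ge0$, each of the following statements is equivalent to $\mu\ge d-2$:*

1. *Every equation satisfying $(A_{\mu,\rm loc})$ admits a local semiflow.*
2. *Every equation satisfying $(A_{\mu,K})$ for some $K$ admits a global semiflow.*
3. *Every equation satisfying $(A_{\mu,K})$ for some $K$ is strongly complete.*

**Theorem 4.** *Let $2\le q<d-1$. There are $C^\infty$ coefficients satisfying $(M_q)$ for which (1) is not strongly complete.*

So for $d\ge4$ the number $d-1$ in Theorem 2 cannot be lowered. The endpoint $q=d-1$ of that theorem is not decided here.

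The main new tool is Proposition 6, which controls all initial times at once without spending any moments. Below, $C$ denotes constants that may change from line to line.

## 2. A maximal Sobolev estimate

For smooth coefficients, $(M_p)$ on a ball or on $\mathbb R^d$ is equivalent to
$$2\langle Db(x)v,v\rangle+Q_p(\partial_v\sigma(x),v)\le K\qquad(|v|=1)\tag{4}$$
on the same set. One direction follows by letting $y\to x$. For the other, integrate along a segment and use the convexity of $Q_p(\cdot,v)$.

The following cutoff localizes the equation with no loss in $p$.

**Lemma 5.** *Assume $(M_p^{\rm loc})$. Let $\psi\in C_c^\infty(B_R)$ and set*
$$\hat b=(\psi^2+|\nabla\psi|^2)\,b,\qquad\hat\sigma=\psi\sigma.$$
*Then $(\hat b,\hat\sigma)$ is a uniform limit of coefficients in $C_c^\infty(B_R)$ that have finitely many nonzero columns and satisfy (4) with a common $K$. In particular, $(\hat b,\hat\sigma)$ satisfies $(M_p)$. The lemma also holds with $Q_p(S,v)$ replaced throughout by $(p-1)|S|^2$.*

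*Proof.* Mollify $b$ and $\sigma$ at scale $1/n$ and keep the first $n$ columns. Call the result $(\tilde b,\tilde\sigma)$. It converges to $(b,\sigma)$ uniformly on $B_R$. Deleting columns does not increase $Q_p$. Hence, by Jensen's inequality, $(\tilde b,\tilde\sigma)$ satisfies (4) on $B_R$ with a constant independent of $n$.

Put $\eta=\psi^2+|\nabla\psi|^2$. Since $Q_p(\cdot,v)^{1/2}$ is a seminorm, Cauchy–Schwarz gives
$$Q_p(\partial_v(\psi\tilde\sigma),v)\le\eta\,\big[Q_p(\partial_v\tilde\sigma,v)+Q_p(\tilde\sigma,v)\big].$$
Also,
$$\langle\partial_v(\eta\tilde b),v\rangle\le\eta\langle\partial_v\tilde b,v\rangle+|\nabla\eta||\tilde b|.$$
Thus $(\eta\tilde b,\psi\tilde\sigma)$ satisfies (4) everywhere, uniformly in $n$. The proof for $(p-1)|S|^2$ is identical. ∎

Finitely many vector fields in $C_c^\infty(B_R)$ generate a flow of diffeomorphisms $\phi_{s,t}$, equal to the identity outside $B_R$. Both $\phi$ and $D\phi$ are jointly continuous, and $D\phi$ solves the linearized equation [K, Chapter 4].

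**Proposition 6.** *Let $p\ge2$, and suppose such coefficients satisfy (4). Then, for all $\lambda>0$,*
$$\mathbb P\Big(\sup_{0\le s\le t\le T}\int_{B_R}\|D\phi_{s,t}(y)\|^p\,dy\ge\lambda\Big)\le\frac{C(d,p,K,R,T)}{\lambda}.$$

*Proof.* **Step 1: an integral bound on the coefficients.** Let $L=\|Db\|+\sum_k|D\sigma_k|^2$. We claim that
$$\int_{B_R}L\le C.\tag{5}$$
This is a form of the BV bound for monotone maps; compare [AA].

Put $\kappa=1+K/2$ and $F(x)=\kappa x-b(x)$. By (4), $\langle DFv,v\rangle\ge|v|^2$. So $F$ is injective and all singular values of $DF$ are at least $1$, whence $\|DF\|\le|\det DF|$.

Since $F(x)=\kappa x$ outside $B_R$, injectivity gives $F(B_R)\subset B_{\kappa R}$. Therefore $\int_{B_R}\|DF\|\le\operatorname{vol}(B_{\kappa R})$, which bounds $\int\|Db\|$. Finally, (4) gives $\sum_k|D\sigma_k|^2\le d(K+2\|Db\|)$. This proves (5).

**Step 2: restarting the derivative.** Fix $x\in B_R$ and write
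$$X_t=\phi_{0,t}(x),\qquad J_t=D\phi_{0,t}(x),\qquad\rho_t=|\det J_t|.$$
Set $\tau_0=0$ and define
$$Y^i_t=J_tJ_{\tau_i}^{-1}\quad(t\ge\tau_i),\qquad\tau_{i+1}=\inf\{t\ge\tau_i:|Y^i_t-I|\ge\tfrac12\}.$$
These objects are jointly measurable in $(x,\omega)$, and $\tau_i\to\infty$ by continuity. On $[\tau_i,\tau_{i+1}]$ we have
$$\|Y_t^i\|\le2,\qquad\|(Y_t^i)^{-1}\|\le2,\qquad 2^{-d}\le\rho_t/\rho_{\tau_i}\le2^d.\tag{6}$$

The process $Y^i$ starts at $I$ and solves
$$dY=Db(X)Y\,dt+\sum_kD\sigma_k(X)Y\,dW^k.$$
Thus the drift of $|Y^i-I|^2$ on $[\tau_i,\tau_{i+1}]$ is at most $CL(X_t)$. It follows that
$$\mathbb P(\tau_{i+1}\le T\mid\mathcal F_{\tau_i})\le C\,\mathbb E\Big[\int_{\tau_i\wedge T}^{\tau_{i+1}\wedge T}L(X_t)\,dt\,\Big|\,\mathcal F_{\tau_i}\Big].$$
Multiply by $1_{\{\tau_i\le T\}}\rho_{\tau_i}$, use (6), and sum over $i$:
$$\mathbb E\sum_{i\ge0}1_{\{\tau_i\le T\}}\rho_{\tau_i}\le1+C\,\mathbb E\int_0^T\rho_tL(X_t)\,dt.$$
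By a change of variables, $\int_{B_R}\rho_tL(X_t)\,dx=\int_{B_R}L$. Hence (5) yields
$$\int_{B_R}\mathbb E\sum_i1_{\{\tau_i\le T\}}\rho_{\tau_i}\,dx\le C.\tag{7}$$

**Step 3: the supremum.** The process
$$H_t=\sup_{s\le t}\int_{B_R}\|D\phi_{s,t}(y)\|^p\,dy$$
is continuous and adapted. If $\tau_i\le s<\tau_{i+1}$ and $s\le t$, then
$$D\phi_{s,t}(X_s)=J_tJ_s^{-1}=Y^i_t(Y_s^i)^{-1}.$$
Substituting $y=\phi_{0,s}(x)$ and using (6), we obtain
$$H_t\le C\int_{B_R}\sum_i1_{\{\tau_i\le t\}}\rho_{\tau_i}\|Y^i_t\|^p\,dx.\tag{8}$$

By Itô's formula and (4), each process $e^{-pK(t-\tau_i)/2}|Y_t^ie_j|^p$, $t\ge\tau_i$, is a nonnegative supermartingale starting at $1$. Therefore, for every stopping time $\zeta\le T$,
$$\mathbb E\big[1_{\{\tau_i\le\zeta\}}\rho_{\tau_i}\|Y^i_\zeta\|^p\big]\le C\,\mathbb E\big[1_{\{\tau_i\le T\}}\rho_{\tau_i}\big].$$
Now (7) and (8) give $\mathbb EH_\zeta\le C$. Take $\zeta=T\wedge\inf\{t:H_t\ge\lambda\}$. ∎

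## 3. Construction of the semiflow

In this section we assume $(M_p^{\rm loc})$ with $p\ge\max(d,2)$.

### 3.1 The cut-off equation

Let $\phi^n$ be the flows of the approximations in Lemma 5. Fix $T$, and let $H^{(n)}$ be the supremum in Proposition 6 for $\phi^n$. The variables $H^{(n)}$ are tight.

**Continuity in space.** For $|x-y|\le1/2$ and $s\le t\le T$,
$$|\phi^n_{s,t}(x)-\phi^n_{s,t}(y)|\le C(1+H^{(n)})^{1/p}\cdot\begin{cases}|x-y|^{1-d/p},&p>d,\\ \big(\log\frac1{|x-y|}\big)^{-1/d},&p=d.\end{cases}\tag{9}$$
The first case is Morrey's inequality.

The second is the classical oscillation estimate for homeomorphisms [G], whose proof we recall. A coordinate $u$ of a diffeomorphism has no local extrema. So for $|x-y|\le r\le1$, Morrey's inequality on a $(d-1)$-dimensional sphere gives
$$|u(x)-u(y)|^d\le\big(\operatorname{osc}_{\partial B(x,r)}u\big)^d\le Cr\int_{\partial B(x,r)}|\nabla u|^d.$$
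Divide by $r$ and integrate in $r$.

By (9), the modulus
$$\omega_n(r)=\sup\{|\phi^n_{s,t}(x)-\phi^n_{s,t}(y)|:s\le t\le T,\ |x-y|\le r\}$$
tends to $0$ in probability as $r\to0$, uniformly in $n$.

**Continuity in time.** For $0<h\le1$, let
$$\kappa_n(h)=\sup\{|\phi^n_{s,t}(x)-x|:x\in\mathbb R^d,\ s\le t\le(s+h)\wedge T\}.$$
Take a finite $r$-net $\mathcal N$ of $B_R$ and put
$$\Xi=\max_{z\in\mathcal N}\ \max_{0\le jh\le T}\ \sup_{jh\le t\le(j+2)h}|\phi^n_{jh,t}(z)-z|.$$
The coefficients are uniformly bounded, so the Burkholder–Davis–Gundy inequality gives $\mathbb E\,\Xi^4\le C(\#\mathcal N)h$.

For $t\in[jh,(j+2)h]\cap[0,T]$, the map $\phi^n_{jh,t}$ moves every point by at most $\omega_n(r)+r+\Xi$. If $s\in[jh,(j+1)h]$, every $x$ can be written as $\phi^n_{jh,s}(y)$, and then $\phi^n_{s,t}(x)=\phi^n_{jh,t}(y)$. Consequently
$$\kappa_n(h)\le2(\omega_n(r)+r+\Xi).$$
Choosing first $r$ and then $h$ small shows that $\kappa_n(h)\to0$ in probability, uniformly in $n$.

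By the flow property, changing each of $s,t,x$ by at most $h$ changes $\phi^n_{s,t}(x)$ by at most
$$\omega_n(\kappa_n(h))+\kappa_n(h)+\omega_n(h).$$
So the flows $\phi^n$ are jointly equicontinuous in probability.

**Passing to the limit.** Let $\hat X$ solve the equation with coefficients $(\hat b,\hat\sigma)$. Let $\epsilon_n$ be the uniform distance between these coefficients and their $n$th approximations. Itô's formula, $(M_2)$, boundedness of the coefficients and Gronwall's lemma give
$$\mathbb E|\phi^n_{s,t}(x)-\hat X_t^{s,x}|^2\le C\epsilon_n.$$
Together with equicontinuity, this shows that $\phi^n$ is Cauchy in probability for the supremum norm on $\{0\le s\le t\le T\}\times\bar B_R$. A subsequence therefore converges almost surely, uniformly on these sets for every $T$.

The limit $\hat\varphi$, defined as the identity on the exceptional null set, is a global semiflow for $(\hat b,\hat\sigma)$. It satisfies (2), by weak lower semicontinuity and because tightness gives $\liminf_n H^{(n)}<\infty$ almost surely along the subsequence. As a uniform limit of homeomorphisms, it also satisfies
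$$\max_{\mathcal C}|\hat\varphi_{s,t}|=\max_{\partial\mathcal C}|\hat\varphi_{s,t}|\qquad\text{for every closed cube }\mathcal C.\tag{10}$$

### 3.2 Removing the cutoff

For each integer $N\geq1$, let $\varphi^N$ be the semiflow obtained from a cutoff equal to $1$ on $B_{N+1}$. For fixed $(s,x)$, pathwise uniqueness shows that $\varphi^N_{s,\cdot}(x)$ and $X^{s,x}$ almost surely agree until their common exit time from $B_N$.

Hence, outside one null set, the following holds for all rational $(s,x)$ and all $N',N''\ge N$: if $\varphi^{N'}_{s,\cdot}(x)$ stays in $B_N$ on $[s,t]$, then it agrees there with $\varphi^{N''}_{s,\cdot}(x)$. Staying in $B_N$ is an open condition, so by continuity this holds for all $(s,x)$. On the null set, replace every $\varphi^N$ by the identity.

Declare that $t<\Theta(s,x)$ if, for some $N$, the path $\varphi^N_{s,\cdot}(x)$ stays in $B_N$ on $[s,t]$. In that case set $\varphi_{s,t}(x)=\varphi^N_{s,t}(x)$. This is a well-defined measurable modification of the solutions. Properties (F1) and (F2) follow from those of the $\varphi^N$.

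To prove (F3), suppose that $\Theta(s,x)<\infty$ and $|\varphi_{s,t_j}(x)|\le N-1$ along a sequence $t_j\uparrow\Theta(s,x)$. Uniform continuity of $\varphi^N$ on compact sets gives $\delta>0$ such that $\Theta(t,y)>t+\delta$ whenever $t\le\Theta(s,x)$ and $|y|\le N-1$. By (F2), $\Theta(s,x)>t_j+\delta$ for all $j$, a contradiction.

If $\varphi$ is global, then on each compact set it agrees with some $\varphi^N$, so (2) holds. This proves Theorem 1, except for globality under $(M_p)$. That assertion is the case $q=p$, $f\equiv K$ of Theorem 2, which we prove next.

## 4. Proof of Theorem 2

**Lemma 7.** *Assume $(M_2^{\rm loc})$. Suppose that for some $t_1>0$, almost surely,*
$$\sup\{|X_t^{0,x}|:t\le t_1,\ x\in\mathbb Q^d\cap B_R\}<\infty\qquad\text{for all }R.$$
*Then any local semiflow is global outside a null set.*

*Proof.* By time homogeneity, the corresponding bound holds on $[s,s+t_1]$ simultaneously for all rational initial times $s$. By (F1), it extends to all $x\in B_R$ for as long as $t<\Theta(s,x)$. Then (F3) gives $\Theta(s,x)>s+t_1$ for all rational $s$ and all $x$.

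If some trajectory had a finite explosion time, we could restart it at a rational time less than $t_1$ before explosion. This would contradict (F2). ∎

We now use Li's idea [Li] of controlling a domain through its boundary. Put
$$D_t=X_t^{0,x}-X_t^{0,y},\qquad A_t=\tfrac12\int_0^tf(|X_u^{0,x}|\vee|X_u^{0,y}|)\,du.$$
By Itô's formula, $(e^{-A_t}|D_t|)^q$ is a nonnegative supermartingale. Hence
$$\mathbb P\big(\sup_te^{-A_t}|D_t|>\lambda\big)\le(|x-y|/\lambda)^q.$$
Choose $\max(d-1,1)<r<r'<q$, and define $a$ by $1/r=1/r'+1/a$. Hölder's inequality gives
$$\Big\|\sup_{t\le t_1}|D_t|\Big\|_{L^r}\le C|x-y|\,\|e^{A_{t_1}}\|_{L^a}.$$
Take $t_1=\min(t_0,2\gamma/a)$. By Jensen's inequality in time and the exponential moment assumption, the last factor is bounded for $x,y$ in any bounded set.

Let $\mathcal C=[-R,R]^d$ with $R\in\mathbb N$. Since $r>d-1$, Kolmogorov's continuity theorem applies on each face of $\mathcal C$. So the supremum $S$ of $|X^{0,x}_t|$ over $t\le t_1$ and rational $x\in\partial\mathcal C$ is almost surely finite.

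For $N>S$, these trajectories agree with those of $\varphi^N$. Continuity and (10) give $|\varphi^N_{0,t}|\le S<N$ on all of $\mathcal C$ for $t\le t_1$. The same bound therefore holds for $X_t^{0,x}$ at all rational $x\in\mathcal C$. Lemma 7 completes the proof. ∎

## 5. Proof of Theorem 3

The last coordinate will serve as a clock. As it advances, the first coordinate passes through stages with increasing spatial scales. In each stage, an unlikely event stretches a short segment up to the next scale. Rapidly oscillating phases make these events almost independent for different initial points, and a second moment argument shows that some initial point succeeds at every stage.

Decorrelation by oscillation also underlies the example in [LS]. The truncated second moment argument is modelled on Gaussian multiplicative chaos [B].

### 5.1 The coefficients

Fix $\gamma\in(p,d)$ and $\varepsilon\in(0,1/2)$ with
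$$4\varepsilon\le\gamma-p,\qquad\gamma+3\varepsilon<d.$$
Put $c=(p-1)/2$. The index $k$ ranges over $k\ge k_0$, where $k_0\ge3$ will be chosen large. Define
$$\ell_k=2^{-k^3},\quad w_k=2^k\ell_k,\quad P_k=8^k\ell_k,\quad\Lambda_k=\log\frac{\ell_{k+2}}{\ell_{k+3}},\quad v_k=\frac{2\Lambda_k}\gamma.$$
Note that $\Lambda_k\sim3k^2\log2$.

Choose $0\le g\in C_c^\infty((1,2))$ with $\int g^2=1$, and set $g_k(z)=(2^kv_k)^{1/2}g(2^kz)$. The supports of the $g_k$ are disjoint, and
$$\int g_k^2=v_k,\qquad g_k\le C2^k,\qquad|g_k'|\le C4^k.$$

Choose smooth $P_k$-periodic functions $\chi_k$ and $h_k$ with the following properties on $[-P_k/2,P_k/2]$:

- $0\le\chi_k\le1$, $\chi_k=1$ on $[-3w_k,3w_k]$, $\chi_k=0$ outside $[-4w_k,4w_k]$, and $|\chi_k'|\le C/w_k$.
- $h_k(u)=-cu$ on $[-4w_k,4w_k]$, $h_k(\pm P_k/2)=0$, $|h_k|\le Cw_k$, and $-c\le h_k'\le C4^{-k}$.

Since $w_k/P_k=4^{-k}$, a smoothed sawtooth serves as $h_k$. Define the phases
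$$G(x)=x_d^{d+1}+\sum_{j=1}^{d-1}x_jx_d^{\,j},\qquad\theta_k(x)=\frac{x_1+4^{-k}G(x)}{\ell_k}.$$
The function $\theta_k$ is affine in $x_1$, with slope $(1+4^{-k}x_d)/\ell_k$.

Only the first row of $\sigma$ is nonzero. Identifying $\mathbb R^2$ with $\mathbb C$, call this row $\Sigma$ and set
$$b(x)=e_d+e_1\sum_kg_k(x_d)^2h_k(x_1),\qquad\Sigma(x)=\sum_k\ell_kg_k(x_d)\chi_k(x_1)e^{i\theta_k(x)}.$$
On a fixed ball, the $k$th terms have supremum $O(8^k\ell_k)$ and Lipschitz constant $O(4^k)$. So the series converge locally in every Hölder norm of order below $1$. Their sums are smooth off $\{x_d=0\}$.

On a fixed ball, in the slab $2^{-k}\le x_d\le2^{1-k}$, we have
$$|\partial_1\Sigma|^2=g_k^2\big[\chi_k^2(1+4^{-k}x_d)^2+\ell_k^2(\chi_k')^2\big]\le g_k^2\chi_k^2+C,\qquad\partial_1b_1\le-cg_k^2\chi_k^2+C.$$
For $j\ge2$, we have $|\partial_j\Sigma|\le C2^{-k}$ and $|\partial_jb_1|\le C$. The products $|\partial_1\Sigma||\partial_j\Sigma|$ are therefore bounded too. Since $2c=p-1$,
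$$2\langle Db\,v,v\rangle+(p-1)|\partial_v\Sigma|^2\le C\qquad(|v|=1),$$
uniformly in $k$. Apply this to the smooth partial sums, integrate along segments, and pass to the limit. We obtain (3) on every ball. The coefficients will be cut off at the end of the proof.

**Trajectories.** For $x_d\in[-1,0]$, the solution from $(0,x)$ has the form
$$X^x_t=(U^x_t,x_2,\dots,x_{d-1},x_d+t).$$
Put $t_k=2^{-k}-x_d$, and call $I_k=[t_k,t_{k-1}]\subset[0,2]$ *stage $k$*. The stages occur in decreasing order of $k$, and $U^x$ is constant before and after them.

During stage $k$, $U^x$ solves a scalar equation with Lipschitz coefficients that vanish on $P_k(\mathbb Z+\frac12)$. Solutions of this scalar equation preserve order. In particular, $U^x$ moves by at most $P_k$ during stage $k$.

**Initial points.** Let $E\subset[0,1]$ be the set of numbers with a binary expansion whose $j$th digit vanishes whenever $k^3-3k<j\le k^3-k$ for some $k\ge3$. Then
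$$E\subset P_k\mathbb Z+[0,w_k]\qquad\text{for every }k\ge3.$$
Give the remaining digits independent fair laws. Let $\nu$ be the product of the resulting measure with Lebesgue measures, on
$$\mathcal S=E\times[0,1]^{d-2}\times[-1,0].$$
Only $O(m^{2/3})$ of the first $m$ digits are prescribed. Thus $\nu(B(x,r))\le C_ar^a$ for every $a<d$, and so
$$\iint|x-x'|^{-\gamma-3\varepsilon}\,\nu(dx)\,\nu(dx')<\infty.\tag{11}$$
For solutions and stochastic integrals depending on $x$, we use the usual jointly measurable versions.

### 5.2 Stretching under a change of measure

Fix $x\in\mathcal S$. Set $\vartheta_t=\theta_k(X_t^x)$ in the interior of stage $k$, and $\vartheta_t=0$ at all other times. Define a planar Brownian motion by
$$d\alpha^x=\cos\vartheta\,dW^1+\sin\vartheta\,dW^2,\qquad d\beta^x=-\sin\vartheta\,dW^1+\cos\vartheta\,dW^2.$$
Writing $g_k$ for $g_k(x_d+t)$, put
$$\xi_k^x=\int_{I_k}g_k\,d\beta^x,\qquad\mathcal E_k^x=\exp\big(\gamma\xi_k^x-\gamma^2v_k/2\big).$$
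For $n\ge k_0$, let $\tilde{\mathbb P}$ have density $\prod_{k=k_0}^n\mathcal E^x_k$ with respect to $\mathbb P$. By Girsanov's theorem, this adds the drift $\gamma g_k$ to $\beta^x$ during each stage $k\le n$, and adds no drift to $\alpha^x$.

Let $V^k$ solve the scalar equation on $I_k$, starting from $U^x_{t_k}+\ell_{k+3}$. Let $A_k^x$ be the event that the following three conditions hold:

- **(a)** $\xi_k^x\le(\gamma+\varepsilon)v_k$;
- **(b)** $\|U^x-x_1\|_{C^{1/3}(I_k)}\le16^k\ell_k$, where the norm is the supremum norm plus the Hölder seminorm;
- **(c)** $V^k_{t_{k-1}}-U^x_{t_{k-1}}\ge\ell_{k+2}$.

**Lemma 8.** *If $k_0$ is large enough, then $\tilde{\mathbb P}(A_k^x)\ge1-Ck^{-2}$ for $k_0\le k\le n$, with $C$ independent of $x$, $n$ and $k_0$.*

*Proof.* All probabilities and expectations refer to $\tilde{\mathbb P}$.

(a) The variable $\xi_k^x$ has mean $\gamma v_k$ and variance $v_k$. So (a) fails with probability at most $1/(\varepsilon^2v_k)=O(k^{-2})$.

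(b) Choose $u_0\in P_k\mathbb Z$ with $0\le x_1-u_0\le w_k$, and write $U=U^x$. Then
$$|U_{t_k}-u_0|\le w_k+\sum_{j>k}P_j\le\tfrac32w_k.$$
Until $|U-u_0|$ reaches $3w_k$,
$$dU=-cg_k^2(U-u_0)\,dt+\ell_k\,dN,\qquad N_t=\int_{t_k}^tg_k\,d\alpha^x.$$
Variation of constants and integration by parts give $|U_t-u_0|\le\frac32w_k+2\ell_k\sup|N|$ up to that time.

We have $\mathbb E\sup|N|^2\le4v_k$. By Kolmogorov's estimate, the $C^{1/3}$ seminorm of $N$ has expectation at most $C2^k$. So outside an event of probability $O(k^24^{-k})$, we have $\sup|N|\le2^{k-2}$ and this seminorm is at most $8^k$. In that case
$$|U-u_0|\le2w_k\quad\text{throughout }I_k,\tag{12}$$
and the drift of $U$ is bounded by $C8^k\ell_k$. This gives (b) for large $k$.

(c) Put $D=V^k-U>0$. Stop when $|U-u_0|$ exceeds $2w_k$ or $D$ reaches $2^{-k}\ell_k$. Before then, both solutions lie where $\chi_k=1$ and $h_k'=-c$. With $a=1+4^{-k}(x_d+t)$, their phase difference is $y=aD/\ell_k\in(0,2^{1-k}]$, and
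$$\frac{dD}D=-cg_k^2\,dt+ag_k\Big(\frac{\cos y-1}y\,d\alpha^x+\frac{\sin y}y\,d\beta^x\Big).$$
Since $c+\frac12=\frac p2$, Itô's formula gives
$$d\log D=\big(\gamma-\tfrac p2+O(2^{-k})\big)g_k^2\,dt+dM,$$
where $M$ is a $\tilde{\mathbb P}$-martingale with total quadratic variation at most $2v_k$. By Doob's inequality, $\sup|M|\le\varepsilon v_k$ outside an event of probability $O(k^{-2})$.

Suppose this bound and (12) both hold. For large $k$, up to the stopping time,
$$\log(D/\ell_{k+3})\le(\gamma-p/2+2\varepsilon)v_k\le2\Lambda_k.$$
But $\log(2^{-k}\ell_k/\ell_{k+3})\sim3\Lambda_k$, so stopping does not occur. At the end of the stage,
$$\log(D/\ell_{k+3})\ge(\gamma-p/2-2\varepsilon)v_k\ge\gamma v_k/2=\Lambda_k.$$
This is (c). ∎

Fix $k_0$ so large that the error probabilities in Lemma 8 sum to at most $1/2$. Define
$$A^{x,n}=\bigcap_{k=k_0}^nA_k^x,\qquad Z_n^x=1_{A^{x,n}}\prod_{k=k_0}^n\mathcal E_k^x.$$
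Then
$$\mathbb EZ_n^x\ge\tfrac12.\tag{13}$$

Let $\delta_n=\ell_{n+3}+2\sum_{k>n}P_k$, so that $\delta_n\to0$. At time $t_n$ we have $U^{x+\delta_ne_1}-U^x\ge\ell_{n+3}$. Apply order preservation and (c) successively for $k=n,\dots,k_0$. This gives
$$|X_2^{x+\delta_ne_1}-X_2^x|\ge\ell_{k_0+2}\qquad\text{almost surely on }A^{x,n}.\tag{14}$$

### 5.3 The second moment

We need an estimate for oscillatory integrals. Let $\Pi$ be a real polynomial of degree at most $d+1$, and let $H>0$ be the largest modulus of its nonconstant coefficients. Then
$$\Big|\int_0^2f(t)e^{i\Pi(t)}\,dt\Big|\le C\|f\|_{C^{1/3}[0,2]}\,H^{-1/(4d+4)}.\tag{15}$$

To see this, we may assume $H\ge1$. By equivalence of norms, at each point of $[0,2]$ some derivative of $\Pi$ of order between $1$ and $d+1$ has modulus at least $H/C$. Split $[0,2]$ into a bounded number of intervals, on each of which a single derivative has this property and $\Pi'$ is monotone. Van der Corput's lemma [St, Chapter VIII, §1.2] gives $|\int_Ie^{i\Pi}|\le CH^{-1/(d+1)}$ for every interval $I\subset[0,2]$. Approximating $f$ by constants on intervals of length comparable to $H^{-3/(4d+4)}$ proves (15).

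**Lemma 9.** *For distinct $x,x'\in\mathcal S$, uniformly in $n$,*
$$\mathbb E[Z_n^xZ_n^{x'}]\le C|x-x'|^{-\gamma-3\varepsilon}.$$

*Proof.* Let $j\ge k_0$ be the least index with $\ell_j\le|x-x'|$. On $A^{x',n}$, condition (a) gives $\mathcal E_k^{x'}\le e^{(\gamma+2\varepsilon)\Lambda_k}$. Hence
$$\prod_{k\le j\wedge n}\mathcal E_k^{x'}\le\ell_{j+3}^{-\gamma-2\varepsilon}\le C|x-x'|^{-\gamma-3\varepsilon}.\tag{16}$$
The last inequality holds because $|x-x'|<\ell_{j-1}$ when $j>k_0$, and $(j+3)^3/(j-1)^3\to1$.

The remaining factors are the stochastic exponentials at time $2$ of
$$N=\gamma\sum_{k_0\le k\le n}\int g_k(x_d+t)\,d\beta^x,\qquad N'=\gamma\sum_{j<k'\le n}\int g_{k'}(x'_d+t)\,d\beta^{x'}.$$
Their product is the stochastic exponential of $N+N'$, which has expectation at most $1$, multiplied by $e^{[N,N']_2}$. It therefore suffices to bound $[N,N']_2$ by a constant on $A^{x,n}\cap A^{x',n}$.

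The covariation density of $\beta^x$ and $\beta^{x'}$ is the cosine of the phase difference. Thus
$$[N,N']_2=\gamma^2\sum_{k,k'}\operatorname{Re}\int_0^2f_k^x(t)\,\overline{f_{k'}^{x'}(t)}\,e^{i\Pi_{kk'}(t)}\,dt,$$
where
$$\Pi_{kk'}(t)=\theta_k(x+te_d)-\theta_{k'}(x'+te_d),$$
$$f_k^x(t)=g_k(x_d+t)\exp\Big(i\big(1+4^{-k}(x_d+t)\big)\frac{U_t^x-x_1}{\ell_k}\Big).$$
By (b), $\|f_k^x\|_{C^{1/3}[0,2]}\le C64^k$ on $A^{x,n}$, and likewise for $x'$.

Put $m=\max(k,k')$ and $\lambda_k=4^{-k}/\ell_k$. We claim that the polynomial $\Pi_{kk'}$ has $H\ge2^{m^2}/C$.

If $k\ne k'$, its coefficient of $t^{d+1}$ is $\lambda_k-\lambda_{k'}$, which has modulus at least $\lambda_m/2$. The claim follows.

Suppose $k=k'=m$, so that $m>j$. The coefficient of $t^d$ in $G(x+te_d)$ is $(d+1)x_d$. For $1\le r<d$, the coefficient of $t^r$ is $x_r$ plus a polynomial in $x_{r+1},\dots,x_d$. This triangular system expresses $x$ as a polynomial function of these $d$ coefficients. Since $\mathcal S$ is bounded,
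$$H\ge\lambda_m|x-x'|/C\ge\lambda_m\ell_{m-1}/C\ge2^{m^2}/C.$$

Now (15) gives, on $A^{x,n}\cap A^{x',n}$,
$$|[N,N']_2|\le C\sum_{m\ge k_0}m\,64^{2m}\,2^{-m^2/(4d+4)}<\infty.$$
This bound is deterministic and independent of $x$, $x'$ and $n$. Together with (16), it proves the lemma. ∎

### 5.4 Conclusion

Let $Z_n=\int Z_n^x\,\nu(dx)$. By (13), (11) and Lemma 9, we have $\mathbb EZ_n\ge1/2$ and $\sup_n\mathbb EZ_n^2<\infty$. Cauchy–Schwarz gives
$$\inf_n\mathbb P(Z_n>0)>0.$$

Suppose $F$ were a continuous modification of $x\mapsto X_2^x$. By (14) and Fubini's theorem, almost surely on $\{Z_n>0\}$,
$$\sup_{x\in\mathcal S}|F(x+\delta_ne_1)-F(x)|\ge\ell_{k_0+2}.$$
But the left side tends to $0$ almost surely, by uniform continuity on compact sets. This is a contradiction.

All trajectories used above stay in one deterministic ball up to time $2$. Apply the last assertion of Lemma 5 with $\psi=1$ on a larger ball. The resulting compactly supported coefficients satisfy (3) globally and leave these trajectories unchanged. So they too admit no continuous modification of $x\mapsto X_2^{0,x}$.

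Finally, compact support implies the hypothesis of Lemma 7. A local semiflow would therefore be global and would provide such a modification. ∎

## 6. Proof of Theorem 4

We construct an equation whose inverse flow comes down from infinity. The use of the inverse flow in completeness questions goes back to Kunita and to Carverhill and Elworthy; see [Li, §4].

Put $n=d-1$. Choose $a>0$ so small that, with $\kappa=1+a$,
$$q\kappa^2\le n,\qquad(q+1)a<2n.$$
Write $r=|x|$ and $\theta=x/r$. For a small $\alpha>0$ and $r\ge1/2$, define
$$\sigma(x)=r^{1+\alpha}(I-\kappa\theta\theta^{\mathsf T}),\qquad b(x)=-\tfrac12(n+qa^2)\,r^{2\alpha}x.$$
Extend both smoothly to $\mathbb R^d$.

**Monotonicity.** First take $\alpha=0$. Write a unit vector as $v=c\theta+sw$, where $w\perp\theta$, $|w|=1$ and $c^2+s^2=1$. Then
$$S:=\partial_v\sigma=c(I-\kappa\theta\theta^{\mathsf T})-\kappa s(w\theta^{\mathsf T}+\theta w^{\mathsf T})$$
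is symmetric, and
$$|S|^2=c^2(n+a^2)+2\kappa^2s^2,\qquad Sv=-(a+s^2)\theta-acs\,w.$$
In particular $|Sv|^2\le a^2+\kappa^2s^2$. Hence
$$Q_q(S,v)\le nc^2+q\kappa^2s^2+(q-1)a^2\le n+(q-1)a^2.$$
So the left side of (4), with $q$ in place of $p$, is at most $-a^2$.

By homogeneity in $x$ and continuity in $\alpha$, it remains negative on $\{r\ge1\}$ for small $\alpha>0$. It is bounded on $\{r\le1\}$. Thus $(M_q)$ holds.

**The inverse flow.** For a flow $\phi$ with smooth compactly supported coefficients, the process $Y_u=\phi_{T-u,T}^{-1}(y)$, $0\le u\le T$, is a diffusion with diffusion coefficient $\sigma$ and Itô drift
$$-b+\sum_kD\sigma_k\,\sigma_k;$$
see [K, Chapter 4]. Let $\check{\mathcal L}$ be the generator with this drift and diffusion coefficient, formed from our $b$ and $\sigma$.

At $\alpha=0$, computing in an orthonormal basis containing $\theta$ gives $\sum_kD\sigma_k\sigma_k=(a^2-n\kappa)x$. Therefore
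$$\check{\mathcal L}\log r=\frac{n+qa^2}2+a^2-n\kappa+\frac{n-a^2}2=-na+\frac{q+1}2a^2<0.$$
By homogeneity and continuity, we can fix a small $\alpha>0$ for which $(M_q)$ holds and
$$\check{\mathcal L}\log r=-mr^{2\alpha}\quad\text{on }\{r\ge1\},\qquad\text{with }m>0.$$
The function $V=(1-r^{-2\alpha})/(2\alpha)$ is a concave function of $\log r$, with derivative $r^{-2\alpha}$. So on $\{r\ge1\}$,
$$0\le V\le\frac1{2\alpha},\qquad\check{\mathcal L}V\le-m.$$

Start this diffusion at $y$ with $|y|>1$, and take an integer $N\ge|y|^4$. Its exit time from $\{1<r<N\}$ has expectation at most $1/(2\alpha m)$. It exits through the outer sphere with probability at most $\log|y|/\log N\le1/4$. So with probability at least $1/2$, it reaches the unit sphere by time $T=2/(\alpha m)$ without leaving $B_N$.

**Failure of strong completeness.** The coefficients are smooth, so Section 3 provides a local semiflow $\varphi$, and the cut-off semiflows $\varphi^N$ are flows of diffeomorphisms. Suppose the equation were strongly complete. By Lemma 7, $\varphi$ would be global. Then
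$$\mathcal K=\{\varphi_{s,T}(x):0\le s\le T,\ |x|=1\}$$
would be almost surely compact.

Apply the preceding estimate to the inverse flow of $\varphi^N$. On an event of probability at least $1/2$, the reversed path is a trajectory of $\varphi^N$ that starts on the unit sphere, stays in $B_N$, and reaches $y$ at time $T$. It is then also a trajectory of $\varphi$. Hence
$$\mathbb P(y\in\mathcal K)\ge\tfrac12\qquad\text{for every }|y|>1.$$
Letting $|y|\to\infty$ contradicts the almost sure boundedness of $\mathcal K$. ∎
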